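\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qqq}{{\mathbb Q}}
\newcommand{\Rrr}{{\mathbb R}}
\newcommand{\Zzz}{{\mathbb Z}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\cbar}{\bar{c}}
\newcommand{\ebar}{\bar{e}}
\newcommand{\gbar}{\bar{g}}
\newcommand{\pbar}{\bar{p}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Alternating sums of face volumes of lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gelfand, Kapranov and Zelevinsky expressed the degree of the discriminant of a
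smooth lattice polytope as an alternating sum of the normalized volumes of its
faces. Di~Rocco conjectured that this sum, and a sequence of related sums, stay
non-negative when smoothness is dropped. The known counterexamples are not simple
polytopes.

We prove the conjecture for every simple lattice polytope. The sum is the value at
$1$ of a palindromic polynomial, which we expand positively in local
$h^*$-polynomials and one toric $g$-number. Weighting the faces by their links gives
a form of the conjecture that holds for all lattice polytopes. We also determine how
large the non-simple faces may be before the unweighted statement fails.
\end{abstract}

\section{Introduction}

In this paper we determine the sign of an alternating sum of face volumes which
arises in the theory of discriminants.

Recall a {\em lattice polytope} is the convex hull of finitely many points
of~$\Zzz^{N}$. The {\em normalized volume} $\Vol(F)$ of a non-empty face $F$ is its
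volume in its affine span, scaled so that a unimodular simplex has volume~$1$.
For a lattice polytope $P$ and an integer $r \geq 1$ set
\begin{equation}
 c_{r}(P) = \sum_{\emptyset \neq F \leq P} (-1)^{\codim F} \cdot
            \frac{(\dim F + r)!}{(\dim F)!} \cdot \Vol(F) ,
\label{equation_c_r}
\end{equation}
and write $c(P) = c_{1}(P)$. An $n$-dimensional polytope is {\em simple} if every
vertex lies on exactly $n$ edges. A simple lattice polytope is {\em smooth} if the
primitive edge vectors at every vertex form a lattice basis.

When $P$ is smooth, Gelfand, Kapranov and Zelevinsky showed that $c(P)$ is the
degree of the associated discriminant~\cite[Chapter~9]{GKZ}. Hence $c(P) \geq 0$,
with equality exactly when the projective toric manifold of $P$ is dual defective.
Di~Rocco classified the smooth polytopes with $c(P) = 0$ and conjectured that the
numbers $c_{r}(P)$ are non-negative without the smoothness
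hypothesis~\cite{Di_Rocco}. Joswig and Paffenholz found counterexamples among
non-simple polytopes~\cite{Joswig_Paffenholz}.

Several results point to a positive answer for simple polytopes. The theory of
regular $A$-determinants~\cite[Chapter~11]{GKZ} gives $c(P) \geq 0$ for simple
polytopes under an additional hypothesis on the lattice points, which holds for
instance when $P$ is very ample. Dickenstein and Nill proved the inequality for all
lattice simplices~\cite{Dickenstein_Nill}. For simple polytopes, Dickenstein, Nill
and Vergne rewrote $c(P)$ in terms of the interior lattice points of dilated
faces~\cite{Dickenstein_Nill_Vergne}. Their formula still has alternating signs. To
our knowledge the inequality for arbitrary simple lattice polytopes has remained
open.

We prove it by exhibiting $c(P)$ as a sum of non-negative terms. Let $\ell_{F}(t)$
denote Stanley's local $h^{*}$-polynomial of the face $F$.
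Theorem~\ref{theorem_simple} states that {\em every simple lattice polytope $P$ of
dimension $n \geq 1$ satisfies}
\begin{equation}
 c(P) = (n+1) \cdot \ell_{P}(1) + \sum_{F \text{ facet}} \ell_{F}(1)
        + \frac{n+2}{2} \cdot g_{n/2}(P) ,
\label{equation_introduction}
\end{equation}
where $g_{n/2}(P)$ is the middle toric $g$-number, taken to be zero for odd~$n$.
The identity is the value at $t=1$ of an identity between polynomials with
non-negative coefficients. It characterizes the simple polytopes with $c(P) = 0$
(Corollary~\ref{corollary_vanishing}) and bounds $c(P)$ from below in terms of
interior lattice points (Corollary~\ref{corollary_bound}). The non-negativity of all
the numbers $c_{r}(P)$ for simple polytopes is
Corollary~\ref{corollary_Di_Rocco}.

These results are special cases of statements about arbitrary lattice polytopes.
We give each face a weight which depends only on the combinatorics of its link, and
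which equals $1$ when the link is a simplex. Theorems~\ref{theorem_expansion}
and~\ref{theorem_higher} show that {\em the weighted analogues of the
sums~\eqref{equation_c_r} are non-negative for every lattice polytope}.

The deep inputs are the known non-negativity of toric $g$-polynomials and of local
$h^{*}$-polynomials. They are recalled in Section~\ref{section_incidence}. The
remaining argument takes place in the incidence algebra of the face lattice. The
factor $\dim F + 1$ in $c(P)$ comes from a derivation of this algebra, and in
Section~\ref{section_derivation} we compute the logarithmic derivative of the
$g$-polynomial. The outcome is equivalent to an identity of Kalai recorded
in~\cite{Braden}.

In Section~\ref{section_non_simple} we return to the unweighted sums and find their
exact range of validity in terms of the dimension of the non-simple faces
(Theorem~\ref{theorem_range}). Some questions are collected in the last section.

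\section{The incidence algebra of a lattice polytope}
\label{section_incidence}

Let $P$ be a lattice polytope of dimension $n$. Its face lattice includes the empty
face, which has dimension $-1$. For faces $F \leq G$ let
$\rho(F,G) = \dim G - \dim F$, so that $\codim F = \rho(F,P)$. The {\em incidence
algebra} $I$ consists of the functions $f$ which assign a Laurent polynomial
$f(F,G) = f(F,G;t) \in \Qqq[t,t^{-1}]$ to each pair $F \leq G$, with the product
$$ (f \cdot f')(F,G) = \sum_{F \leq H \leq G} f(F,H) \cdot f'(H,G) . $$
Since $\rho$ is additive along chains, the map defined by
$f^{\rev}(F,G;t) = t^{\rho(F,G)} \cdot f(F,G;t^{-1})$ is a ring automorphism of~$I$.

Let $\kappa(F,G) = (t-1)^{\rho(F,G)}$. The {\em toric $g$-polynomial} is the unique
element $g \in I$ with polynomial values such that $g(F,F) = 1$,
\begin{equation}
 \deg g(F,G) \leq \frac{\rho(F,G)-1}{2} \:\: \text{ for } F < G,
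 \qquad \text{and} \qquad g^{\rev} = g \cdot \kappa .
\label{equation_g}
\end{equation}
We write $g_{m}(F,G)$ for the coefficient of $t^{m}$ in $g(F,G)$, and
$g_{m}(P) = g_{m}(\emptyset,P)$. Let $g^{*}(F,G)$ denote the toric $g$-polynomial of
the poset dual to the interval $[F,G]$. It obeys the same degree bound.

Every interval $[F,G]$ and its dual are face lattices of rational polytopes.
Part~(i) of the next theorem is therefore contained in~\cite{Stanley_toric}.
Part~(ii) is~\cite[Corollary~8.3]{Stanley_local}.

\begin{theorem}[Stanley]
Let $F \leq G$ be faces of a lattice polytope.
\begin{enumerate}
\item[(i)] The polynomials $g(F,G)$ and $g^{*}(F,G)$ have non-negative coefficients
and constant term~$1$. Both equal $1$ when $[F,G]$ is a Boolean algebra.
\item[(ii)] The inverse of $g$ in $I$ is given by
$g^{-1}(F,G) = (-1)^{\rho(F,G)} \cdot g^{*}(F,G)$.
\end{enumerate}
\label{theorem_g}
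\end{theorem}

The {\em $h^{*}$-polynomial} of a non-empty face $F$ is defined by
\begin{equation}
 1 + \sum_{k \geq 1} |kF \cap \Zzz^{N}| \cdot t^{k}
   = \frac{h^{*}_{F}(t)}{(1-t)^{\dim F + 1}} ,
\label{equation_Ehrhart}
\end{equation}
and it satisfies $h^{*}_{F}(1) = \Vol(F)$. We put $h^{*}_{\emptyset} = 1$ and
$\Vol(\emptyset) = 1$. Define $h \in I$ by $h(\emptyset,G) = h^{*}_{G}$ and
$h(F,G) = 0$ for $F \neq \emptyset$, and let
\begin{equation}
 \ell = h \cdot g^{-1} .
\label{equation_local}
\end{equation}
Then $\ell(F,G) = 0$ for $F \neq \emptyset$, and $\ell_{G} = \ell(\emptyset,G)$ is the
{\em local $h^{*}$-polynomial} of~$G$. Observe that $\ell_{\emptyset} = 1$ and that
$\ell_{G} = 0$ when $G$ is a vertex. A lattice polytope whose local
$h^{*}$-polynomial vanishes is called {\em thin};
see~\cite{Borger_Kretschmer_Nill}. Let $i(G)$ be the number of lattice points in the
relative interior of~$G$.

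\begin{theorem}
Let $G$ be a lattice polytope of dimension $d \geq 1$. Then
$\ell_{G}(t) = a_{1} t + \cdots + a_{d} t^{d}$, where
\begin{enumerate}
\item[(i)] $a_{k} = a_{d+1-k}$ for $1 \leq k \leq d$, and $a_{1} = i(G)$,
\item[(ii)] $a_{k} \geq 0$ for $1 \leq k \leq d$,
\item[(iii)] $a_{k} \geq a_{1}$ for $1 \leq k \leq d$.
\end{enumerate}
\label{theorem_local}
\end{theorem}

The local $h^{*}$-polynomial and its symmetry are due to
Stanley~\cite[Section~7]{Stanley_local}. Part~(ii) was proved by Borisov and
Mavlyutov~\cite{Borisov_Mavlyutov} and by Karu~\cite{Karu}. For the value of $a_{1}$
and for part~(iii), see Katz and Stapledon~\cite[Section~7]{Katz_Stapledon}.
Part~(iii) is needed only in Corollary~\ref{corollary_bound}.

\section{A derivation and the toric $g$-polynomial}
\label{section_derivation}

Define a linear map $D : I \longrightarrow I$ by
$$ (Df)(F,G) = \rho(F,G) \cdot f(F,G) + (1-t) \cdot \frac{d}{dt} f(F,G) . $$
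On an interval of rank $\rho$ it acts by
\begin{equation}
 t^{k} \longmapsto (\rho - k) \cdot t^{k} + k \cdot t^{k-1} .
\label{equation_monomial}
\end{equation}

\begin{lemma}
For all $f, f' \in I$ the following identities hold:
$$ D(f \cdot f') = Df \cdot f' + f \cdot Df' , \qquad
   D\kappa = 0 , \qquad
   D(f^{\rev}) = t^{-1} \cdot (Df)^{\rev} . $$
\label{lemma_derivation}
\end{lemma}
\begin{proof}
The first identity follows from $\rho(F,G) = \rho(F,H) + \rho(H,G)$ and the product
rule. For the second we have
$\rho \cdot (t-1)^{\rho} + (1-t) \cdot \rho \cdot (t-1)^{\rho-1} = 0$. It is enough to
check the third on a monomial $t^{k}$. By~\eqref{equation_monomial} both sides are
then equal to $k \cdot t^{\rho-k} + (\rho-k) \cdot t^{\rho-k-1}$.
\end{proof}

\begin{proposition}
The element $e = Dg \cdot g^{-1}$ of the incidence algebra is given by
$$ e(F,G) = \begin{cases}
   (m+1) \cdot g_{m}(F,G) \cdot t^{m} & \text{ if } \rho(F,G) = 2m+1 , \\
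   0 & \text{ if $\rho(F,G)$ is even.}
   \end{cases} $$
\label{proposition_e}
\end{proposition}
\begin{proof}
Apply $D$ to the relation $g^{\rev} = g \cdot \kappa$. By
Lemma~\ref{lemma_derivation} and $Dg = e \cdot g$ we obtain
$$ t^{-1} \cdot e^{\rev} \cdot g^{\rev} = e \cdot g \cdot \kappa = e \cdot g^{\rev} . $$
As $g^{\rev}$ is invertible, $e^{\rev} = t \cdot e$. Hence, with $\rho = \rho(F,G)$,
the monomials $t^{k}$ and $t^{\rho-1-k}$ have the same coefficient in $e(F,G)$.

Since $(Dg)(F,F) = 0$, we have $e(F,F) = 0$. For $F < G$ we have
\begin{equation}
 e(F,G) = (Dg)(F,G) + \sum_{F < H < G} (Dg)(F,H) \cdot g^{-1}(H,G) .
\label{equation_e}
\end{equation}
The map $D$ does not raise degrees. By~\eqref{equation_g} and
Theorem~\ref{theorem_g}(ii), the first term of~\eqref{equation_e} has degree at most
$(\rho-1)/2$ and each term of the sum has degree at most $(\rho-2)/2$. Together with
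the symmetry above, this shows that $t^{(\rho-1)/2}$ is the only monomial that can
occur in $e(F,G)$. Thus $e(F,G) = 0$ when $\rho$ is even. When $\rho = 2m+1$ only the
first term of~\eqref{equation_e} contributes to the coefficient of~$t^{m}$.
By~\eqref{equation_monomial} this coefficient is
$(\rho-m) \cdot g_{m}(F,G) + (m+1) \cdot g_{m+1}(F,G)$, and $g_{m+1}(F,G) = 0$.
\end{proof}

\begin{remark}
{\rm
Comparing coefficients in $Dg = e \cdot g$ gives
$$ (k+1) \cdot g_{k+1}(P) + (n+1-k) \cdot g_{k}(P)
   = \sum_{m=0}^{k} (m+1) \sum_{\dim F = 2m} g_{m}(F) \cdot g_{k-m}(F,P) . $$
This is Kalai's identity; see~\cite{Braden}.
}
\end{remark}

\section{A positive expansion}
\label{section_expansion}

We now introduce the weighted version of $c(P)$ together with a polynomial
refinement of it.

\begin{definition}
For a lattice polytope $P$ let
\begin{align*}
 C_{P}(t) & = \sum_{\emptyset \neq F \leq P} (-1)^{\codim F} \cdot g^{*}(F,P;t) \cdot
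   (1-t)^{\dim F + 2} \cdot \sum_{k \geq 1} k \cdot |kF \cap \Zzz^{N}| \cdot t^{k-1} , \\
 \cbar(P) & = \sum_{\emptyset \neq F \leq P} (-1)^{\codim F} \cdot g^{*}(F,P;1) \cdot
   (\dim F + 1) \cdot \Vol(F) .
\end{align*}
\end{definition}

\begin{lemma}
For every non-empty face $G$ of $P$ we have
$C_{G}(t) = (Dh \cdot g^{-1})(\emptyset,G)$. In particular, $C_{G}(t)$ is a polynomial
and $C_{G}(1) = \cbar(G)$.
\label{lemma_C}
\end{lemma}
\begin{proof}
Differentiating~\eqref{equation_Ehrhart} gives
$$ (1-t)^{\dim F + 2} \cdot \sum_{k \geq 1} k \cdot |kF \cap \Zzz^{N}| \cdot t^{k-1}
   = (\dim F + 1) \cdot h^{*}_{F}(t) + (1-t) \cdot \frac{d}{dt} h^{*}_{F}(t) . $$
The right-hand side is $(Dh)(\emptyset,F)$, and its value at $t=1$ is
$(\dim F + 1) \cdot \Vol(F)$. Moreover, $(Dh)(\emptyset,\emptyset) = 0$. The result now
follows from Theorem~\ref{theorem_g}(ii).
\end{proof}

\begin{theorem}
Let $P$ be a lattice polytope of dimension $n \geq 0$. Then
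\begin{equation}
 C_{P}(t) = (n+1) \cdot \ell_{P}(t) + (1-t) \cdot \frac{d}{dt}\ell_{P}(t)
   + \sum_{m \geq 0} (m+1) \cdot t^{m} \sum_{\codim F = 2m+1}
     g_{m}(F,P) \cdot \ell_{F}(t) ,
\label{equation_expansion}
\end{equation}
where the inner sum may include the empty face. Furthermore, the polynomial
$C_{P}(t)$ has non-negative coefficients and satisfies
$C_{P}(t) = t^{n} \cdot C_{P}(t^{-1})$. Consequently $\cbar(P) \geq 0$.
\label{theorem_expansion}
\end{theorem}
\begin{proof}
By~\eqref{equation_local} we have $h = \ell \cdot g$. Since $D$ is a derivation,
$$ Dh \cdot g^{-1} = (D\ell \cdot g + \ell \cdot Dg) \cdot g^{-1}
   = D\ell + \ell \cdot e . $$
Evaluate this identity on the interval $[\emptyset,P]$. Lemma~\ref{lemma_C} and
Proposition~\ref{proposition_e} yield~\eqref{equation_expansion}.

Write $\ell_{P}(t) = \sum_{k} a_{k} t^{k}$, where $a_{k} = 0$ unless
$1 \leq k \leq n$. By~\eqref{equation_monomial} the first two terms
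of~\eqref{equation_expansion} add up to
$$ \sum_{k=0}^{n} \big( (n+1-k) \cdot a_{k} + (k+1) \cdot a_{k+1} \big) \cdot t^{k} . $$
By Theorem~\ref{theorem_local} these coefficients are non-negative, and they are
unchanged when $k$ is replaced by $n-k$. Next, let $F$ be a face of codimension
$2m+1$, so that $\dim F + 1 = n - 2m$. The polynomial $\ell_{F}(t)$ has non-negative
coefficients and equals $t^{n-2m} \cdot \ell_{F}(t^{-1})$. This also holds when $F$ is
empty or a vertex. Hence $t^{m} \cdot \ell_{F}(t)$ has the required symmetry. Finally,
$g_{m}(F,P) \geq 0$ by Theorem~\ref{theorem_g}(i).
\end{proof}

\section{Simple polytopes}
\label{section_simple}

A polytope $P$ is simple precisely when the interval $[F,P]$ is a Boolean algebra
for every non-empty face~$F$. In this case all the weights disappear.

\begin{theorem}
Let $P$ be a simple lattice polytope of dimension $n \geq 1$. Then $c(P) = C_{P}(1)$
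and
$$ C_{P}(t) = (n+1) \cdot \ell_{P}(t) + (1-t) \cdot \frac{d}{dt}\ell_{P}(t)
   + \sum_{F \text{ \rm facet}} \ell_{F}(t)
   + \frac{n+2}{2} \cdot g_{n/2}(P) \cdot t^{n/2} , $$
where the last term is omitted for odd $n$. In particular,
equation~\eqref{equation_introduction} holds and $c(P) \geq 0$.
\label{theorem_simple}
\end{theorem}
\begin{proof}
For $F \neq \emptyset$ we have $g(F,P) = g^{*}(F,P) = 1$. Hence
$c(P) = \cbar(P) = C_{P}(1)$. A non-empty face contributes to the sum
in~\eqref{equation_expansion} only when $m=0$, that is, when it is a facet. The empty
face has codimension $n+1$. It contributes exactly when $n = 2m$, and then its
contribution is $(m+1) \cdot g_{m}(P) \cdot t^{m}$.
\end{proof}

Each of the three parts of~\eqref{equation_introduction} is needed.

\begin{example}
{\rm
Let $P$ be a lattice polygon with $v$ vertices, $b$ boundary lattice points and $i$
interior lattice points. Then $\ell_{P}(t) = i \cdot (t + t^{2})$, the edges contribute
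$(b-v) \cdot t$, and $g_{1}(P) = v-3$. Thus
$$ C_{P}(t) = i \cdot (1 + 4t + t^{2}) + (b-v) \cdot t + 2 \cdot (v-3) \cdot t . $$
At $t=1$ we obtain $6i + b + v - 6$. This agrees with
$c(P) = 3 \cdot \Vol(P) - 2b + v$ by Pick's formula $\Vol(P) = 2i + b - 2$.
}
\end{example}

\begin{example}
{\rm
The unit cube $P = [0,1]^{3}$ has $\ell_{P}(t) = t^{2}$ and its facets are thin.
Hence $C_{P}(t) = 2t + 2t^{2}$ and $c(P) = 4$, which is the degree of the
$2 \times 2 \times 2$ hyperdeterminant.
}
\end{example}

Since there is no cancellation in~\eqref{equation_introduction}, the case of
equality is immediate.

\begin{corollary}
A simple lattice polytope $P$ of dimension $n \geq 1$ satisfies $c(P) = 0$ if and
only if $P$ and all of its facets are thin and, when $n$ is even, $g_{n/2}(P) = 0$.
\label{corollary_vanishing}
\end{corollary}

\begin{remark}
{\rm
Corollary~\ref{corollary_vanishing} explains the known fact that $c(P) = 0$ when $P$
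is simple and $\deg h^{*}_{P} < n/2$;
see~\cite{Dickenstein_Nill, Dickenstein_Nill_Vergne}. Indeed, every term of
$h^{*}_{P} = \sum_{F} \ell_{F} \cdot g(F,P)$ has non-negative coefficients. If $P$ or
one of its facets is not thin, then by symmetry the corresponding term has degree at
least~$n/2$. The same is true of the term $F = \emptyset$ when $g_{n/2}(P) \neq 0$.
}
\end{remark}

\begin{corollary}
A simple lattice polytope $P$ of dimension $n \geq 1$ satisfies
$$ c(P) \geq n (n+1) \cdot i(P) + (n-1) \sum_{F \text{ \rm facet}} i(F)
   + \frac{n+2}{2} \cdot g_{n/2}(P) , $$
with equality when $n \leq 2$.
\label{corollary_bound}
\end{corollary}
\begin{proof}
By Theorem~\ref{theorem_local} every non-empty face $G$ satisfies
$\ell_{G}(1) \geq \dim G \cdot i(G)$, with equality when $\dim G \leq 2$. Substitute
this into~\eqref{equation_introduction}.
\end{proof}

\section{The higher alternating sums}
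\label{section_higher}

For $j \geq 1$ define
\begin{align*}
 p_{j}(P) & = \sum_{\emptyset \neq F \leq P} (-1)^{\codim F} \cdot
              \binom{\dim F + 1}{j} \cdot \Vol(F) , \\
 \pbar_{j}(P) & = \sum_{\emptyset \neq F \leq P} (-1)^{\codim F} \cdot g^{*}(F,P;1)
              \cdot \binom{\dim F + 1}{j} \cdot \Vol(F) .
\end{align*}
Likewise, let $\cbar_{r}(P)$ be the sum~\eqref{equation_c_r} with the weights
$g^{*}(F,P;1)$ inserted. The Vandermonde identity
$\binom{d+r}{r} = \sum_{j=1}^{r} \binom{r-1}{j-1} \binom{d+1}{j}$ gives
\begin{equation}
 c_{r}(P) = r! \cdot \sum_{j=1}^{r} \binom{r-1}{j-1} \cdot p_{j}(P)
 \qquad \text{and} \qquad
 \cbar_{r}(P) = r! \cdot \sum_{j=1}^{r} \binom{r-1}{j-1} \cdot \pbar_{j}(P) .
\label{equation_Vandermonde}
\end{equation}

In this section we set $t=1$. Let $\gbar$ and $\ebar$ be the resulting
specializations of $g$ and~$e$. The function $\ebar$ is non-negative and vanishes on
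the diagonal, and the relation $Dg = e \cdot g$ becomes
\begin{equation}
 \rho(F,G) \cdot \gbar(F,G) = \sum_{F < H \leq G} \ebar(F,H) \cdot \gbar(H,G) .
\label{equation_at_one}
\end{equation}
For a face $F$ of $P$ define the polynomial
$$ \theta_{F}(y) = \sum_{F \leq G \leq P}
   (1+y)^{\rho(F,G)} \cdot \gbar(F,G) \cdot \gbar^{-1}(G,P) . $$

\begin{lemma}
The polynomial $\theta_{F}(y)$ has non-negative coefficients.
\label{lemma_theta}
\end{lemma}
\begin{proof}
We have $\theta_{P}(y) = 1$, and $\theta_{F}(0) = 0$ for $F < P$. Differentiate,
apply~\eqref{equation_at_one} and change the order of summation to obtain
$$ \frac{d}{dy} \theta_{F}(y)
   = \sum_{F < H \leq P} \ebar(F,H) \cdot (1+y)^{\rho(F,H)-1} \cdot \theta_{H}(y) . $$
The result follows by induction on the codimension of~$F$.
\end{proof}

\begin{theorem}
For every lattice polytope $P$ the following identity holds:
\begin{equation}
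 \sum_{j \geq 1} j \cdot \pbar_{j}(P) \cdot y^{j-1}
   = \sum_{\emptyset \neq F \leq P} \cbar(F) \cdot (1+y)^{\dim F} \cdot \theta_{F}(y) .
\label{equation_higher}
\end{equation}
Consequently $\pbar_{j}(P) \geq 0$ and $\cbar_{r}(P) \geq 0$ for all $j, r \geq 1$.
\label{theorem_higher}
\end{theorem}
\begin{proof}
By the binomial theorem and Theorem~\ref{theorem_g}(ii), the left-hand side
of~\eqref{equation_higher} is
\begin{equation}
 \sum_{\emptyset \neq G \leq P} (1+y)^{\dim G} \cdot (\dim G + 1) \cdot \Vol(G) \cdot
   \gbar^{-1}(G,P) .
\label{equation_left}
\end{equation}
Evaluate $Dh = (Dh \cdot g^{-1}) \cdot g$ on the interval $[\emptyset,G]$ at $t=1$.
By Lemma~\ref{lemma_C} this gives
$$ (\dim G + 1) \cdot \Vol(G) = \sum_{\emptyset \neq F \leq G} \cbar(F) \cdot \gbar(F,G) . $$
Substituting into~\eqref{equation_left} and using $\dim G = \dim F + \rho(F,G)$
proves~\eqref{equation_higher}. Its right-hand side has non-negative coefficients by
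Theorem~\ref{theorem_expansion} and Lemma~\ref{lemma_theta}. Hence
$\pbar_{j}(P) \geq 0$, and $\cbar_{r}(P) \geq 0$ follows
from~\eqref{equation_Vandermonde}.
\end{proof}

For a simple polytope $\cbar_{r}(P) = c_{r}(P)$. We have thus proved Di~Rocco's
conjecture in the simple case.

\begin{corollary}
Every simple lattice polytope $P$ satisfies $c_{r}(P) \geq 0$ for all $r \geq 1$.
\label{corollary_Di_Rocco}
\end{corollary}

\section{Non-simple polytopes}
\label{section_non_simple}

Call a non-empty face $F$ of $P$ {\em singular} if the interval $[F,P]$ is not a
Boolean algebra. Let ${\mathcal P}(n,k)$ be the class of $n$-dimensional lattice
polytopes all of whose singular faces have dimension less than~$k$. Thus
${\mathcal P}(n,0)$ consists of the simple polytopes, and the members of
${\mathcal P}(n,1)$ are singular at most at their vertices.

To construct examples we use the polynomial
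$$ W_{P}(x) = \sum_{\emptyset \leq F \leq P} (-1)^{\codim F} \cdot \Vol(F) \cdot
   x^{\dim F + 1} , $$
whose derivative at $x=1$ is $c(P)$. The {\em free join} $R * Q$ of two lattice
polytopes is the convex hull of $R \times \{0\} \times \{0\}$ and
$\{0\} \times Q \times \{1\}$.

\begin{lemma}
For two lattice polytopes $R$ and $Q$ we have $W_{R * Q} = W_{R} \cdot W_{Q}$.
\label{lemma_join}
\end{lemma}
\begin{proof}
The cone over $R * Q$, together with its lattice and its grading, is the product of
the cones over $R$ and~$Q$. Hence the face lattice of $R * Q$ is the Cartesian product
of the two face lattices, and the series~\eqref{equation_Ehrhart} of a face $F * G$ is
the product of the series of $F$ and~$G$. Therefore
$\Vol(F * G) = \Vol(F) \cdot \Vol(G)$, and the identity follows.
\end{proof}

\begin{theorem}
Let $n \geq 1$ and $k \geq 0$. The following three statements are equivalent:
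\begin{enumerate}
\item[(i)] $c_{r}(P) \geq 0$ for all $r \geq 1$ and all $P \in {\mathcal P}(n,k)$,
\item[(ii)] $c(P) \geq 0$ for all $P \in {\mathcal P}(n,k)$,
\item[(iii)] $n \leq 3$, or $k = 0$, or $k=1$ and $n$ is odd.
\end{enumerate}
\label{theorem_range}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii).

We show that (iii) implies (i). The case $k=0$ is
Corollary~\ref{corollary_Di_Rocco}. Let $P \in {\mathcal P}(n,1)$ with $n$ odd. Only
the vertices can have a weight different from~$1$, and they carry the sign
$(-1)^{n} = -1$. A vertex does not contribute to $p_{j}$ or $\pbar_{j}$ when
$j \geq 2$. Hence $p_{j}(P) = \pbar_{j}(P)$ for $j \geq 2$, and
$$ p_{1}(P) = \pbar_{1}(P) + \sum_{v \text{ vertex}} \big( g^{*}(v,P;1) - 1 \big) . $$
By Theorems~\ref{theorem_g}(i) and~\ref{theorem_higher} all the numbers $p_{j}(P)$ are
non-negative, and by~\eqref{equation_Vandermonde} so are the numbers~$c_{r}(P)$.
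Finally, a face of codimension at most two is never singular. Thus every lattice
polytope of dimension at most two is simple, and every one of dimension three lies in
${\mathcal P}(3,1)$.

It remains to give a counterexample to (ii) whenever (iii) fails. Let $Q_{m}$ be the
product of the segment $[0,1]$ with a unimodular simplex having $m$ vertices. This is
a simple polytope of dimension~$m$. A set of $s \geq 1$ vertices of the simplex gives
two faces of $Q_{m}$ of dimension $s-1$ and volume~$1$, and one face of dimension $s$
and volume~$s$. Summing over all faces we obtain
$$ W_{Q_{m}}(x) = (-1)^{m+1} \cdot
   \big( 2 \cdot (1-x)^{m} - 1 + m \cdot x^{2} \cdot (1-x)^{m-1} \big) . $$
For odd $m \geq 3$ this polynomial has value $-1$ and derivative $0$ at $x=1$. By
Lemma~\ref{lemma_join} we conclude that $c(R * Q_{m}) = - c(R)$ for every lattice
polytope~$R$. If $R$ is a simplex then the interval above a face $F * G$ with
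$G \neq \emptyset$ is a product of two Boolean algebras. Hence every singular face of
$R * Q_{m}$ is a face of~$R$.

If (iii) fails then either $n \geq 4$ is even and $k \geq 1$, or $n \geq 5$ is odd and
$k \geq 2$. In the first case take $R$ to be a point and $m = n-1$. Then
$R * Q_{m} \in {\mathcal P}(n,1)$ and $c(R * Q_{m}) = -1$. In the second case take
$R = [0,2]$ and $m = n-2$. Then $R * Q_{m} \in {\mathcal P}(n,2)$ and
$c(R * Q_{m}) = -2$.
\end{proof}

The idea of using pyramids to obtain negative values is due to Joswig and
Paffenholz~\cite{Joswig_Paffenholz}.

\begin{example}
{\rm
The smallest polytope in the proof above is the pyramid $P$ over the triangular
prism~$Q_{3}$. Its faces of dimensions $0, 1, 2, 3, 4$ have total volumes
$7, 15, 17, 11, 3$, so
$$ c(P) = 7 - 2 \cdot 15 + 3 \cdot 17 - 4 \cdot 11 + 5 \cdot 3 = -1 . $$
The apex is the only singular face. The dual of its link is the bipyramid over a
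triangle, whose $g$-polynomial is $1+t$. Thus the apex has weight $2$ and
$\cbar(P) = 0$, in agreement with Theorem~\ref{theorem_expansion}.
}
\end{example}

\section{Concluding remarks}

Our proof does not use discriminants, but it is not bijective, since the known
proofs of Theorems~\ref{theorem_g}(i) and~\ref{theorem_local}(ii) are algebraic. For a
simple lattice polytope, is there a natural set of objects counted by the coefficient
of $t^{k}$ in $C_{P}(t)$?

Corollary~\ref{corollary_vanishing} reduces the vanishing of $c(P)$ to thinness. For
smooth polytopes the solutions of $c(P) = 0$ are known
explicitly~\cite{Di_Rocco, Dickenstein_Nill}. Can one classify the simple lattice
polytopes which are thin together with all of their facets? This should be more
accessible than the classification of all thin polytopes studied
in~\cite{Borger_Kretschmer_Nill}.

Summing $c(F) \geq 0$ over the faces of a fixed dimension of a simple polytope gives
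linear inequalities among the total volumes $\sum_{\dim F = k} \Vol(F)$, where
$0 \leq k \leq n$. What is the complete list of linear inequalities satisfied by these
$n+1$ numbers?

{\small
\begin{thebibliography}{99}

\bibitem{Borger_Kretschmer_Nill}
{\sc C.\ Borger, A.\ Kretschmer and B.\ Nill,}
Thin polytopes: lattice polytopes with vanishing local $h^{*}$-polynomial,
{\it Int.\ Math.\ Res.\ Not.} (2024).

\bibitem{Borisov_Mavlyutov}
{\sc L.\ Borisov and A.\ Mavlyutov,}
String cohomology of Calabi--Yau hypersurfaces via mirror symmetry,
{\it Adv.\ Math.} {\bf 180} (2003), 355--390.

\bibitem{Braden}
{\sc T.\ Braden,}
Remarks on the combinatorial intersection cohomology of fans,
{\it Pure Appl.\ Math.\ Q.} {\bf 2} (2006), 1149--1186.

\bibitem{Dickenstein_Nill}
{\sc A.\ Dickenstein and B.\ Nill,}
A simple combinatorial criterion for projective toric manifolds with dual defect,
{\it Math.\ Res.\ Lett.} {\bf 17} (2010), 435--448.

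\bibitem{Dickenstein_Nill_Vergne}
{\sc A.\ Dickenstein, B.\ Nill and M.\ Vergne,}
A relation between number of integral points, volumes of faces and degree of the
discriminant of smooth lattice polytopes,
{\it C.\ R.\ Math.\ Acad.\ Sci.\ Paris} {\bf 350} (2012), 229--233.

\bibitem{Di_Rocco}
{\sc S.\ Di Rocco,}
Projective duality of toric manifolds and defect polytopes,
{\it Proc.\ London Math.\ Soc.\ (3)} {\bf 93} (2006), 85--104.

\bibitem{GKZ}
{\sc I.\ M.\ Gelfand, M.\ M.\ Kapranov and A.\ V.\ Zelevinsky,}
{\it Discriminants, Resultants, and Multidimensional Determinants,}
Birkh\"auser, Boston, 1994.

\bibitem{Joswig_Paffenholz}
{\sc M.\ Joswig and A.\ Paffenholz,}
Defect polytopes and counter-examples with polymake,
{\it ACM Commun.\ Comput.\ Algebra} {\bf 45} (2011), 177--179.

\bibitem{Karu}
{\sc K.\ Karu,}
Ehrhart analogue of the $h$-vector,
in {\it Integer Points in Polyhedra,} Contemp.\ Math.\ {\bf 452},
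Amer.\ Math.\ Soc., Providence, 2008.

\bibitem{Katz_Stapledon}
{\sc E.\ Katz and A.\ Stapledon,}
Local $h$-polynomials, invariants of subdivisions, and mixed Ehrhart theory,
{\it Adv.\ Math.} {\bf 286} (2016), 181--239.

\bibitem{Stanley_toric}
{\sc R.\ P.\ Stanley,}
Generalized $h$-vectors, intersection cohomology of toric varieties, and related
results, in {\it Commutative Algebra and Combinatorics,}
Adv.\ Stud.\ Pure Math.\ {\bf 11}, North-Holland, Amsterdam, 1987, 187--213.

\bibitem{Stanley_local}
{\sc R.\ P.\ Stanley,}
Subdivisions and local $h$-vectors,
{\it J.\ Amer.\ Math.\ Soc.} {\bf 5} (1992), 805--851.

\end{thebibliography}
}

\end{document}
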